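\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title{Flatness of deformed Coxeter presentations is decided in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $W$ be a Coxeter group with generators $s_i$, $i\in I$, and Coxeter matrix $(m_{ij})$. Etingof and Rains \cite{ER1} deformed the group algebra of its even subgroup $W_+$ by letting $a_{ij}=s_is_j$ satisfy a general polynomial equation of degree $m_{ij}$. The roots of these polynomials are coordinates on a torus $\mathbb T$. The parameters for which reduced words still give a basis form a closed subscheme $\mathbb T_f$, the flatness locus. Theorem 1.1 of \cite{ER2} says that $\mathbb T_f$ is the intersection of the flatness loci of the finite parabolic subgroups of rank 3.

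The proof in \cite{ER2} depends on the particular family. It starts from a computation of the rank 3 loci, which shows that every component contains a twisted group algebra, and it deforms away from such points. The analogous statement for the additive algebras introduced at the end of \cite{ER2} was left there as a conjecture. We show here that the reduction to rank 3 holds for arbitrary lower order terms in the quadratic and braid relations, over an arbitrary ring of coefficients, which need be neither central nor commutative. We then use this generality to prove the conjecture.

Let $S$ be a ring with automorphisms $\sigma_i$ and $\sigma_i$-derivations $\delta_i$, $i\in I$. An {\bf algebra of Hecke type} is a ring $H$ generated by $S$ and elements $T_i$, with defining relations
\begin{gather*}
T_is=\sigma_i(s)T_i+\delta_i(s)\quad(s\in S),\qquad T_i^2=u_iT_i+v_i,\\
\underbrace{T_iT_jT_i\cdots}_{m_{ij}}=c_{ij}\underbrace{T_jT_iT_j\cdots}_{m_{ij}}+f_{ij}\qquad(i<j,\ m_{ij}<\infty).
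\end{gather*}
Here $u_i,v_i\in S$, $c_{ij}\in S^\times$, and $f_{ij}$ is any $S$-linear combination of shorter words in $T_i,T_j$. Choosing a reduced word for each $x\in W$ gives elements $T_x\in H$. We call $H$ {\bf flat} if they are a basis of $H$ as a left $S$-module. For $J\subset I$, let $H_J$ be defined by the generators and relations with indices in $J$. Our main result is the following.

\begin{theorem}\label{main}
An algebra $H$ of Hecke type is flat if and only if $H_J$ is flat for every $J\subset I$ such that $|J|\le3$ and $W_J$ is finite.
\end{theorem}

To apply this, we join the multiplicative and additive algebras in one family. Let $K$ be a commutative ring and $\hbar\in K$. For $i<j$ with $m_{ij}<\infty$, let $p_{ij}\in K[z]$ be a monic polynomial of degree $m_{ij}$ modulo which $1+\hbar z$ is invertible. Let $\A$ be the $K$-algebra with generators $\alpha_{ij}$, $i,j\in I$, and relations
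\begin{equation}\label{defA}
\alpha_{ii}=0,\qquad \alpha_{ij}+\alpha_{jk}+\hbar\,\alpha_{ij}\alpha_{jk}=\alpha_{ik},\qquad p_{ij}(\alpha_{ij})=0.
\end{equation}
For $\hbar=1$ this is the algebra of \cite{ER1}, with $a_{ij}=1+\alpha_{ij}$. For $\hbar=0$ it is the additive algebra of \cite{ER2}. Fix $0\in I$ and put $X=\{x\in W:\ell(s_0x)>\ell(x)\}$. For $x\in X$ with reduced word $i_1\dots i_n$, set
$$
b_x=\alpha_{0i_1}\alpha_{i_1i_2}\cdots\alpha_{i_{n-1}i_n},
$$
as is done in \cite{ER2} in the additive case. We call $\A$ flat if the $b_x$ are a basis over $K$.

\begin{theorem}\label{family}
For any $K$ and $\hbar$, the algebra $\A$ is flat if and only if $\A_\Delta$ is a free $K$-module of rank $|W_\Delta|/2$ for every triple $\Delta\subset I$ with $W_\Delta$ finite. For $\hbar=1$, flatness of $\A$ is equivalent to flatness in the sense of \cite{ER2}.
\end{theorem}

The case $\hbar=1$ is thus Theorem 1.1 of \cite{ER2}, and the case $\hbar=0$, $K=\CC$ is the conjectured additive statement. The link with Theorem \ref{main} is that $\Mat_2(\A)$ is of Hecke type over $K[E]/(E^2-\hbar E)$, with nonzero derivations $\delta_i$.

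When $2$ is invertible in $K$, we also determine the flat parameters, for all $\hbar$, by one formula that covers all finite triangles (Theorem \ref{triangle}). At $\hbar=1$ it recovers, without a computer, equations found in \cite{ER2} case by case. At $\hbar=0$ it identifies the additive flatness locus with the tangent cone to $\mathbb T_f$ at $1$, which completes the proof of the conjecture (Theorem \ref{additive}). We finish by computing the graded algebra of the augmentation filtration of $\mathbb F_p[W_+]$ when the finite $m_{ij}$ are powers of $p$.

Apart from \cite{ER2}, the closest precedent for Theorem \ref{main} is Elias's version \cite{El} of the diamond lemma \cite{Be}, from which we borrow the term ``Hecke type''. It concerns symmetric groups and rests on Manin--Schechtman theory. The basis criteria for quantum wreath products \cite{LNX}, extended to deformed braid relations by Minets \cite{Mi}, also belong to type $A$. In other types, basis theorems for particular deformed braid relations have been proved using a faithful representation; see for instance \cite{Li}. The principle behind our proof, that the relations among braid moves come from rank 3, is due to Tits \cite{Ti}; see also \cite{GGM}.

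\section{Preliminaries}

\subsection{Coxeter groups}
The set $I$ is finite and ordered. We write $\Des(x)=\{i:\ell(xs_i)<\ell(x)\}$, and $w_J$ for the longest element of a finite parabolic subgroup $W_J$. We use the following standard facts \cite{BB}.

Two reduced words for the same element are connected by braid moves, and a nonreduced word is connected by braid moves to one with two equal adjacent letters. If $J\subset\Des(x)$, then $W_J$ is finite and $x=uw_J$ with $\ell(x)=\ell(u)+\ell(w_J)$. Finally, let $\Pi(\bx)\subset W$ be the set of products of subwords of a word $\bx$. If $\bx$ is a reduced word for $x$, then $\Pi(\bx)=\{y:y\le x\}$ in the Bruhat order.

\subsection{The algebras $H$, $H_J$}
Let $F$ be the ring generated by $S$ and the $T_i$ subject only to $T_is=\sigma_i(s)T_i+\delta_i(s)$. It is a free left $S$-module on the monomials $T_\bx$, where $\bx$ runs over all words. Let $F_n$ be the span of the monomials of length $\le n$, and $V_n$ the span of the $T_x$ with $\ell(x)\le n$.

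Write the quadratic and braid relations as $q_i=0$ and $r_{ij}=0$, and put $r_{ji}=r_{ij}$. We call these elements of $F$ the {\em relators}; their degrees are $2$ and $m_{ij}$. The ideal $N$ which they generate is the union of the $S$-bimodules
$$
N_n=\sum_{\rho}\ \sum_{a+b+\deg\rho\le n}F_a\,\rho\,F_b ,
$$
where $\rho$ runs over the relators. Thus $H=F/N$ is flat if and only if $V_n\cap N_n=0$ for all $n$. A superscript $J$ will denote the same objects for $H_J$.

\begin{lemma}\label{span}
Let $\bx$ be a word of length $n$.

(i) Modulo $F_{n-1}+N_n$, the monomial $T_\bx$ is a unit multiple of $T_x$ if $\bx$ is a reduced word for $x$, and is zero if $\bx$ is not reduced. Hence $F_n=V_n+N_n$, and flatness does not depend on the choice of reduced words.

(ii) In $H$ one has $T_\bx S\subset\sum_{y\in\Pi(\bx)}ST_y$.
\end{lemma}

\begin{proof}
Modulo $F_{n-1}+N_n$, a braid move multiplies a monomial by a unit, and a monomial containing $T_i^2$ vanishes. This gives (i). Braid moves do not change $\Pi(\bx)$. Every shorter word $\by$ produced by applying a relation, or by moving a coefficient to the left, satisfies $\Pi(\by)\subset\Pi(\bx)$. So (ii) follows by induction on $n$.
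\end{proof}

From $F_k=V_k+N_k$ we obtain
\begin{equation}\label{strict}
V_n\cap N_n=0\quad\Longrightarrow\quad F_k\cap N_n=N_k\ \text{ for all }k\le n.
\end{equation}
Since the $\sigma_i$ are automorphisms, coefficients can be moved to the right by a change that is triangular with respect to length. Therefore the $T_x$ also span $H$ as a right $S$-module, and they are a right basis if $H$ is flat.

\subsection{The algebras $\A$, $\A_J$}
In any $K$-algebra the operation $x\oplus y=x+y+\hbar xy$ is associative with unit $0$. It makes $\GG=\operatorname{Spec}K[z,(1+\hbar z)^{-1}]$ a commutative group scheme, equal to $\GG_a$ for $\hbar=0$ and isomorphic to $\GG_m$ for $\hbar=1$. We write $\ominus x$ for the inverse and $[n]x$ for the $n$-th multiple. The elements $a_{ij}=1+\hbar\alpha_{ij}$ satisfy $a_{ii}=1$ and $a_{ij}a_{jk}=a_{ik}$.

Let $m=m_{ij}$ and $p_{ij}(z)=\sum_{l=0}^m(-1)^lc_lz^{m-l}$. Giving $p_{ij}$ is the same as giving its zero scheme $D_{ij}\subset\GG$, a closed subscheme that is finite and free of rank $m$ over $K$. Put
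$$
\Sigma_{ij}=\sum_{l\ge1}c_l\hbar^{l-1}\in\GG(K).
$$
Over an extension of $K$ that splits $p_{ij}$, this is the $\oplus$-sum of the roots. Define $p_{ji}$ by $D_{ji}=\ominus D_{ij}$. Then $p_{ji}(\alpha_{ji})=0$ and $\Sigma_{ji}=\ominus\Sigma_{ij}$.

For nonempty $J\subset I$, the algebra $\A_J$ is defined by \eqref{defA} with indices in $J$. In particular
\begin{equation}\label{small}
\A_{\{i\}}=K,\qquad \A_{\{i,j\}}=K[z]/(p_{ij})\quad(m_{ij}<\infty).
\end{equation}

\section{The PBW theorem}

In this section we prove Theorem \ref{main}. A linear relation among the $T_x$ in $H_J$ persists in $H$, so the condition is necessary. Assume from now on that $H_J$ is flat whenever $|J|\le3$ and $W_J$ is finite. We prove $V_n\cap N_n=0$ by induction. As $N_1=0$, we may take $n\ge2$ and assume $V_{n-1}\cap N_{n-1}=0$.

\subsection{Symbols}
Put $M_k=N_{k-1}F_1=N_{k-1}+\sum_iN_{k-1}T_i$. Then $F_aM_k\subset M_{a+k}$, and $N_aF_b\subset M_{a+b}$ for $b\ge1$. Moreover,
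\begin{equation}\label{MF}
M_n\cap F_{n-1}=N_{n-1}.
\end{equation}
Indeed, if $f_i\in N_{n-1}$ and $\sum f_iT_i\in F_{n-1}$, then each $f_i$ lies in $F_{n-2}\cap N_{n-1}$, which is $N_{n-2}$ by \eqref{strict}.

By the induction hypothesis,
$$
P_n:=F_n/(F_{n-1}+M_n)=\bigoplus_i\bigl(F_{n-1}/(F_{n-2}+N_{n-1})\bigr)T_i
$$
is a free left $S$-module on the classes $[w,i]$ of $T_wT_i$, where $\ell(w)=n-1$ and $i\in I$. The {\em symbol} of an element of $F_n$ is its image in $P_n$.

Consider the following elements of $N_n$:
\begin{align*}
q(w,i)&=T_{ws_i}\,q_i, &&\ell(w)=n-1,\ i\in\Des(w);\\
r(x,i,j)&=T_{xw_{\{i,j\}}}\,r_{ij}, &&\ell(x)=n,\ i\ne j\in\Des(x).
\end{align*}
By Lemma \ref{span}(i), their symbols have the forms $c[w,i]$ and $c[xs_i,i]+c'[xs_j,j]$, with $c,c'$ units. Let $i(x)$ be the last letter of the word chosen for $x$. Call the elements $q(w,i)$ and $r(x,i(x),j)$ {\em basic}. For $\ell(x)=n$, the symbol of $T_x$ is a unit multiple of $[xs_{i(x)},i(x)]$. Sorting the pairs $(w,i)$ according to the product $ws_i$, we obtain the following.

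\begin{lemma}\label{symbols}
The symbols of the basic elements and of the $T_x$ with $\ell(x)=n$ together form a basis of $P_n$.\qed
\end{lemma}

If $H_J$ is flat, then the modules $P^J_k$ have the same description in all degrees $k$, and \eqref{strict} shows that
\begin{equation}\label{local}
\text{an element of $N^J_k$ with zero symbol in $P^J_k$ lies in $M^J_k$.}
\end{equation}

\subsection{Reduction to the basic elements}

\begin{proposition}\label{generate}
The left $S$-module $N_n$ is spanned by $M_n$ and the basic elements.
\end{proposition}

\begin{proof}
Denote this span by $L$.

{\em Step 1.} Every relator $\rho$ satisfies $\rho S\subset S\rho+N_{\deg\rho-1}$. For $q_i$ this holds because $q_is-\sigma_i^2(s)q_i\in F_1\cap N^{\{i\}}=0$. For $r_{ij}$, choose $s'$ so that $r_{ij}s-s'r_{ij}$ involves only one of the two alternating words of length $m_{ij}$. Since $H_{\{i,j\}}$ is flat, the coefficient of that word vanishes too, and \eqref{strict} applies.

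It follows that $N_n=M_n+\sum_\rho F_{n-\deg\rho}\,\rho$. By Lemma \ref{span}(i), $F_{n-\deg\rho}\,\rho$ is spanned modulo $M_n$ by the elements $T_u\rho$ with $\ell(u)=n-\deg\rho$. Changing the reduced word for $u$ multiplies $T_u\rho$ by a unit modulo $M_n$. It remains to show that these elements lie in $L$.

{\em Step 2.} Let $\rho=q_i$. If $i\notin\Des(u)$, then $T_uq_i$ is basic. Otherwise $T_uq_i\in F_{n-3}T_iq_i+M_n$. Since $W_{\{i\}}$ has no element of length 2, we have $P_3^{\{i\}}=0$. So $T_iq_i\in M_3$ by \eqref{local}, and $T_uq_i\in M_n$. Thus $F_{n-2}q_i\subset L$.

{\em Step 3.} Let $\rho=r_{ij}$, $J=\{i,j\}$, $m=m_{ij}$, and suppose that $\Des(u)$ meets $J$, say in $i$. Then $T_ur_{ij}\in F_{n-m-1}T_ir_{ij}+M_n$. The module $P^J_{m+1}$ has basis $[w_J,i]$, $[w_J,j]$, so it is spanned by the symbols of $q(w_J,i)$ and $q(w_J,j)$. By \eqref{local},
$$
T_ir_{ij}\in S\,q(w_J,i)+S\,q(w_J,j)+M_{m+1}.
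$$
Hence $T_ur_{ij}\in F_{n-2}q_i+F_{n-2}q_j+M_n\subset L$.

{\em Step 4.} The elements that remain are the $r(x,j,k)$. Let $i=i(x)$. If $i\in\{j,k\}$, the element is basic. Otherwise $J=\{i,j,k\}\subset\Des(x)$, so $W_J$ is finite of rank 3, and $x=uw_J$ with lengths adding. Put $l=\ell(w_J)$. We can choose $s,s'\in S$ such that the symbol of
$$
f=r(w_J,j,k)-s\,r(w_J,i,j)-s'\,r(w_J,i,k)\in N^J_l
$$
is $s''[w_Js_i,i]$ for some $s''\in S$. Then in $H_J$ the element $s''T_{w_Js_i}T_i$ is a combination of shorter words. As $H_J$ is flat, $s''=0$, and $f\in M_l$ by \eqref{local}.

Now multiply $f$ by $T_u$ on the left, which gives an element of $M_n$. Moving $s$ and $s'$ past $T_u$ introduces errors in $N_{n-1}$. Also $T_u\,r(w_J,a,b)$ is a unit multiple of $r(x,a,b)$ modulo $M_n$. Therefore
$$
r(x,j,k)\in S\,r(x,i,j)+S\,r(x,i,k)+M_n\subset L. \qedhere
$$
\end{proof}

\subsection{End of proof of Theorem \ref{main}}
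Let $f\in V_n\cap N_n$. By Proposition \ref{generate}, $f$ is the sum of an element of $M_n$ and a combination of basic elements. Take symbols. By Lemma \ref{symbols}, the coefficients of the basic elements vanish, and so do the coefficients in $f$ of the $T_x$ with $\ell(x)=n$. Thus $f\in V_{n-1}\cap M_n$. By \eqref{MF} this intersection is $V_{n-1}\cap N_{n-1}=0$. \qed

\section{The algebra $\Mat_2(\A)$}

\subsection{A presentation of Hecke type}
From now on let
$$
S=K[E]/(E^2-\hbar E),\qquad \bar E=\hbar-E.
$$
Take all $\sigma_i$ and $\delta_i$ equal to the $K$-linear maps $\sigma$ and $\delta$ with $\sigma(E)=\bar E$ and $\delta(E)=1$. Thus $T_iE=\bar ET_i+1$. Take $q_i=T_i^2$, and let $G=F/(q_i:i\in I)$. Let $\mathcal F$ be the algebra defined by the first two families of relations in \eqref{defA}. Introduce the columns and rows
$$
\xi_i=\begin{pmatrix}1\\ \alpha_{0i}\end{pmatrix},\qquad \eta_i=(\alpha_{i0},\ a_{i0}),\qquad\text{so that}\quad\eta_i\xi_j=\alpha_{ij}.
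$$

\begin{lemma}\label{matrix}
There is an isomorphism $G\cong\Mat_2(\mathcal F)$ with $E\mapsto\left(\begin{smallmatrix}0&0\\1&\hbar\end{smallmatrix}\right)$ and $T_i\mapsto\xi_i\eta_i$.
\end{lemma}

\begin{proof}
For $I=\{0\}$ this is the familiar description of a rank one nil-Hecke algebra. The matrices $E$ and $T_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ satisfy the relations, and the spanning set $1,E,T_0,ET_0$ goes to a basis of $\Mat_2(K)$.

In general, $G$ is therefore the algebra of $2\times2$ matrices over the algebra generated by the entries of the $T_i$, $i\ne0$, subject to the entries of their relations. The relation $T_iE=\bar ET_i+1$ says that
$$
T_i=\begin{pmatrix}y&1+\hbar y\\ t&-y\end{pmatrix}
$$
for some $y,t$. Then $T_i^2=0$ says that $yt=ty$ and $y^2+(1+\hbar y)t=0$. The substitutions $y'=-y-\hbar t$ and $t=y'y$ identify such pairs $(y,t)$ with the pairs $(y,y')$ satisfying $y\oplus y'=y'\oplus y=0$. (In a pair of the second kind, $y'=-(1+\hbar y)^{-1}y$ commutes with $y$.) With $y=\alpha_{i0}$ and $y'=\alpha_{0i}$, this is a presentation of $\mathcal F$, since $\alpha_{ij}=\alpha_{i0}\oplus\alpha_{0j}$.
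\end{proof}

Fix $i\ne j$ and define elements of $G$ by
$$
U=T_i-T_j,\qquad Y=T_jE-ET_i=\bar ET_j-ET_i+1.
$$
The element $U$ is suggested by the map $\alpha_{ij}\mapsto s_i-s_j$ used in \cite[Section 7]{ER2} when $p_{ij}=z^{m_{ij}}$. The element $Y$ will carry the other coefficients of $p_{ij}$. The relations of $G$ give $T_iET_i=T_i$ and $ET_iE=E$, and then
$$
UY=YU=ET_iT_j+T_jET_i-T_j,\qquad UE=\bar EU,\qquad YE=\bar EY.
$$
In the matrix picture, $U\xi_j=\xi_i\alpha_{ij}$ and $Y\xi_j=\xi_j-E\xi_i\alpha_{ij}=\xi_i$. The matrices $C=(\xi_j,E\xi_j)$ and $C'=(\xi_i,\bar E\xi_i)$ are invertible, because $E\xi_k=(0,a_{0k})^{\mathsf T}$. We have $YC=C'$ and $UC=C'\alpha_{ij}$. Hence $Y$ is invertible, and
\begin{equation}\label{hat}
\hat\alpha_{ij}:=Y^{-1}U=C\,\alpha_{ij}\,C^{-1}.
\end{equation}

Let $m=m_{ij}<\infty$. By \eqref{hat}, the element
$$
Y^mp_{ij}(\hat\alpha_{ij})=\sum_{l=0}^m c_l\,U^{m-l}(-Y)^l
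$$
generates the same ideal as the scalar matrix $p_{ij}(\alpha_{ij})$. Expand it in alternating words in $T_i,T_j$, and for $i<j$ take the result as the relator $r_{ij}$. Put $g(x)=1+xE$, so that $\sum c_lE^l=g(\Sigma_{ij})$. Since $-Y=ET_i-\bar ET_j-1$, the part of $r_{ij}$ of length $m$ is
$$
(-1)^{\lfloor m/2\rfloor}g(\Sigma_{ij})\,T_iT_jT_i\cdots+(-1)^{\lceil m/2\rceil}\sigma(g(\Sigma_{ij}))\,T_jT_iT_j\cdots.
$$
We have $g(x)g(y)=g(x\oplus y)$ and $g(x)\sigma(g(x))=1+\hbar x$, so both coefficients are units. Define a homomorphism $\gamma:\GG(K)\to S^\times$ by $\gamma(x)=g(x)/\sigma(g(x))$, and note that $\sigma(\gamma(x))=\gamma(x)^{-1}$. We have proved the following.

\begin{proposition}\label{hecke}
The algebra $H=\Mat_2(\A)$ is of Hecke type over $S$, and $H_J\cong\Mat_2(\A_J)$ for nonempty $J$. For either order of $i,j$, the braid relation reads
\begin{equation}\label{braid}
T_iT_jT_i\cdots=(-1)^{m_{ij}+1}\gamma(\Sigma_{ij})^{-1}\,T_jT_iT_j\cdots+\text{shorter words}.
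\end{equation}
\end{proposition}

\subsection{Comparison of bases}
For any word $\bx=i_1\dots i_n$, put $b_\bx=\alpha_{0i_1}\cdots\alpha_{i_{n-1}i_n}$.

\begin{lemma}\label{bases}
(i) Each $b_\bx$ is a combination of the $b_x$, $x\in X$, with $\ell(x)$ at most the length of $\bx$. The $b_x$ span $\A$, and flatness of $\A$ does not depend on the choice of reduced words.

(ii) If $H$ is flat, then so is $\A$.

(iii) If $W$ is finite and $\A$ is free of rank $|W|/2$, then $H$ is flat.
\end{lemma}

\begin{proof}
Define $\beta:H\to\A$ by $\beta(h)=\eta_0\,h\,(-\hbar,1)^{\mathsf T}$, where $\eta_0=(0,1)$. This map is surjective. Its kernel is $T_0H+HE$, since $T_0H$ consists of the matrices with zero second row, and $HE$ of those whose rows are multiples of $(1,\hbar)$. As $\eta_i(-\hbar,1)^{\mathsf T}=1$, we have $\beta(T_\bx)=b_\bx$.

Choose the words for elements outside $X$ so that $T_{s_0x}=T_0T_x$ for $x\in X$. Applying $\beta$ to Lemma \ref{span}(i), with coefficients written on the right, gives (i). If $H$ is flat, then $H=\bigoplus_{x\in X}(T_xS\oplus T_0T_xS)$ and $T_0H=\bigoplus_{x\in X}T_0T_xS$. Since $S/SE=K$, this gives (ii). In (iii), $H$ is free of rank $2|W|$ over $K$ and is spanned by the $2|W|$ elements $T_x,ET_x$. They must therefore be a basis.
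\end{proof}

By (i), flatness is a closed condition on the parameters. It says that all coefficients of all linear relations among the $b_x$ vanish, and the ideal generated by these coefficients is compatible with extension of scalars.

\subsection{Proof of Theorem \ref{family}}
Suppose that the condition on triples holds. By \eqref{small} and Lemma \ref{bases}(iii), $H_J$ is flat whenever $|J|\le3$ and $W_J$ is finite. So $H$ is flat by Theorem \ref{main}, and $\A$ is flat by Lemma \ref{bases}(ii).

Conversely, let $\A$ be flat and $W_\Delta$ finite. Choose a base point $j\in\Delta$, with $j=0$ if $0\in\Delta$. It gives a spanning set $\{b^\Delta_y\}$ of $\A_\Delta$ with $|W_\Delta|/2$ elements. If $j=0$, then $b_y^\Delta$ maps to $b_y$. Otherwise $s_jy\in X$ and $\alpha_{0j}b^\Delta_y=b_{s_jy}$ in $\A$, for a suitable choice of words. In both cases the $b_y^\Delta$ are independent, as required.

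Finally, let $\hbar=1$. In the basis $(1,-1)^{\mathsf T},(0,1)^{\mathsf T}$, the ring $S$ becomes the ring of diagonal matrices over $K$, and
\begin{equation}\label{shat}
\hat s_i:=(1-2E)T_i+1=\begin{pmatrix}0&a_{i0}\\a_{0i}&0\end{pmatrix}.
\end{equation}
Since $1-2E$ is a unit, the reduced products $\hat s_x$ are related to the $T_x$ by an invertible triangular change. The upper left entry of $\hat s_x$ is zero for odd $x$, and is $a_{i_1i_2}a_{i_3i_4}\cdots$ for even $x=s_{i_1}s_{i_2}\cdots$. These are the elements used to define flatness in \cite{ER2}. They therefore span $\A$, and they are a basis if $H$ is flat. Conversely, if they are a basis, then those with $x\in W_\Delta$ are a basis of $\A_\Delta$, so the condition on triples holds. \qed

\section{Equations for finite triangles}

In this section $I=\{0,1,2\}$ and $W$ is finite. The letters $e,f$ denote the cyclically oriented {\em sides} $(01),(12),(20)$. Conjugation by $w_I$ permutes the three subgroups $W_e$; let $e\mapsto e^*$ be the resulting involution of the sides. It exchanges the two sides with equal labels in types $(2,3,3)$ and $(2,2,n)$ with $n$ odd, and it is trivial otherwise. Put
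$$
n_f=[W:W_f],\qquad \nu_{ef}=\frac{n_f-\delta_{e,f}-\delta_{e^*,f}}{m_e},
$$
where $\delta_{e,f}$ is the Kronecker symbol. The rows $\nu_e=(\nu_{ef})_f$ are integral:
$$
\begin{array}{l|lll}
(2,2,2k)&(k-1,k,1)&(k,k-1,1)&(1,1,0)\\
(2,2,2k+1)&(k,k,1)&(k,k,1)&(1,1,0)\\
(2,3,3)&(2,2,2)&(2,1,1)&(2,1,1)\\
(2,3,4)&(5,4,3)&(4,2,2)&(3,2,1)\\
(2,3,5)&(14,10,6)&(10,6,4)&(6,4,2)
\end{array}
$$
Define points $\kappa_e\in\GG(K)$ and involutions $\iota_e=\iota_{e^*}$ of $\GG$ by
$$
\kappa_e=\bigoplus_f\,[\nu_{ef}]\Sigma_f,\qquad \iota_e(z)=\ominus(z\oplus\kappa_e).
$$

\begin{theorem}\label{triangle}
Suppose that $2$ is invertible in $K$. Then $\A$ is flat if and only if
\begin{equation}\label{eqs}
\iota_e(D_e)=D_{e^*}\quad\text{for each side }e.
\end{equation}
\end{theorem}

Together with Theorem \ref{family}, this describes the flatness locus of every Coxeter group as a scheme over $\ZZ[\frac12,\hbar]$.

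\subsection{Necessity}\label{nec}
Assume that $\A$ is flat, so that $H$ and all $H_J$ are flat. Fix $e=(ij)$, and put
$$
J=\{i,j\},\quad m=m_{ij},\quad d=w_Iw_J,\quad \epsilon=(-1)^{\ell(d)}.
$$
Such elements $d$ are a standard tool for conjugating parabolic subgroups \cite{Ho}. We have $ds_i=s_{i'}d$ and $ds_j=s_{j'}d$, where $J'=\{i',j'\}$ underlies $e^*$. Let $\bd$ be the chosen word for $d$.

The coset $\Omega=w_IW_J=dW_J=W_{J'}d$ has shortest element $d$, and its complement is closed downwards in the Bruhat order. By Lemma \ref{span}(ii), the span $H'$ of the $T_w$, $w\notin\Omega$, is an $(H_{J'},H_J)$-subbimodule of $H$. By Lemma \ref{span}(i), $H/H'$ is free of rank one on $T_d$, both over $H_{J'}$ and over $H_J$. So there is an isomorphism of $K$-algebras $\phi:H_J\to H_{J'}$ defined by
$$
T_d\,h\equiv\phi(h)\,T_d\pmod{H'}.
$$
On $S$ it is $\sigma^{\ell(d)}$. The center of $H_J=\Mat_2(\A_J)$ is $K[z]/(p_e)$, with $z=\hat\alpha_e$ by \eqref{hat}, and likewise for $J'$. Therefore \eqref{eqs} is a consequence of the next proposition.

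\begin{proposition}\label{phi}
One has $\phi(\hat\alpha_e)=\iota_e(\hat\alpha_{e^*})$.
\end{proposition}

\begin{proof}
{\em Step 1: counting braid moves.} The boundary of the permutohedron of $W$ is a 2-sphere with vertex set $W$ and faces $uW_f$. We view a word as an edge path starting at $1$. Orient each face of type $f=(ab)$ so that its boundary runs along the edges labelled $a$ from even to odd vertices. Then the sum of all faces generates the group of 2-cycles, and $w\cdot[uW_f]=(-1)^{\ell(w)}[wuW_f]$. For a 2-chain $B$, let $|B|\in\ZZ^3$ record the sum of the coefficients of the faces of each type. Put $\Sigma(B)=\bigoplus_f[\,|B|_f\,]\Sigma_f$.

A sequence of braid moves from $\bx$ to $\by$ gives a chain $B$, with one signed face for each move, such that $\partial B=\bx-\by$. By \eqref{braid} and $\sigma\gamma=\gamma^{-1}$,
\begin{equation}\label{transport}
T_\bx=\pm\gamma(\Sigma(B))^{-1}T_\by+\text{shorter words},
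\end{equation}
where each move of type $f$ contributes $(-1)^{m_f+1}$ to the sign.

For $k\in J$, choose such a chain $B_k$ from $\bd k$ to $k'\bd$. It involves neither of the faces $dW_J$ and $W_{J'}$. Otherwise $w_I$ or $w_{J'}$ would be represented by an initial segment of a reduced word for $s_{k'}d$. The first element is too long, and the second would produce an element of $\Omega$ shorter than $d$.

The chain $B_i+s_{i'}B_j$ has boundary $\bd ij-i'j'\bd$. Hence
$$
B=\sum_{l=0}^{m-1}(s_{i'}s_{j'})^l(B_i+s_{i'}B_j)
$$
has boundary $\bd(ij)^m-(i'j')^m\bd=\epsilon\,\partial[dW_J]-\epsilon'\,\partial[W_{J'}]$. Here $\epsilon'=1$ if $(i'j')=e^*$, and $\epsilon'=-1$ otherwise. Both faces are stable under $W_{J'}$, so $B$ does not involve them. All coefficients of the cycle $B-\epsilon[dW_J]+\epsilon'[W_{J'}]$ are thus equal to $-\epsilon$. This gives $\epsilon'=-\epsilon$ and $m(|B_i|-|B_j|)=|B|=-\epsilon m\nu_e$. With $x_k=\Sigma(B_k)$, we conclude that
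\begin{equation}\label{count}
x_j\ominus x_i=[\epsilon]\kappa_e,\qquad \hat\alpha_{i'j'}=[-\epsilon]\hat\alpha_{e^*}.
\end{equation}

To find the sign in \eqref{transport} for $B_k$, use the Clifford algebra of the reflection representation. The unit simple roots $v_a$ satisfy the braid relations with the same signs $(-1)^{m_f+1}$ (see the proof of \cite[Lemma 3.2]{ER2}). Conjugation by $v_a$ acts on vectors as $-s_a$. Since $\ell(ds_k)>\ell(d)$, we have $d(v_k)=v_{k'}$, so $v_\bd v_k=\epsilon\,v_{k'}v_\bd$. The sign is therefore $\epsilon$. As $d$ is the only element of $\Omega$ of length $\le\ell(d)$, we get
$$
\phi(T_k)\in\epsilon\,\gamma(x_k)^{-1}T_{k'}+S.
$$

{\em Step 2: the constant term.} By Step 1, the element $T'=\epsilon\,g(x_k)\phi(T_k)g(x_k)^{-1}$ equals $T_{k'}+s$ for some $s\in S$. Put $\zeta=2E-\hbar$, so that $S=K\oplus K\zeta$. Every $T_a$ satisfies $T_a\zeta+\zeta T_a=2$. Since $\phi(\zeta)=\epsilon\zeta$, so does $T'$, and hence $s\zeta=0$. Also
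$$
0=(T')^2=(s+\sigma(s))T_{k'}+\delta(s)+s^2.
$$
The first term gives $s=c\zeta$ with $c\in K$. Then $s^2=cs\zeta=0$, so $2c=\delta(s)=0$. Thus $s=0$, that is,
$$
\phi(T_k)=\epsilon\,g(x_k)^{-1}T_{k'}\,g(x_k).
$$

{\em Step 3.} For a central element $z$ of $H_J$ we have $g(z)T_i-T_jg(z)=U-zY$. So $z=\hat\alpha_{ij}$ is the unique central solution of $g(z)T_i=T_jg(z)$, and similarly in $H_{J'}$. Let $y=\phi(\hat\alpha_{ij})$. Then $\phi(g(\hat\alpha_{ij}))$ is $g([\epsilon]y)$ times a central unit. Applying $\phi$ to the equation and using Step 2, we find $[\epsilon]y\oplus x_j\ominus x_i=\hat\alpha_{i'j'}$. By \eqref{count} this says that $y\oplus\kappa_e=\ominus\hat\alpha_{e^*}$.
\end{proof}

\subsection{Sufficiency}
We first reduce to $K=\CC$ and $\hbar=1$. Over $\ZZ[\frac12,\hbar]$, the triples $(D_e)$ are parametrized by the product of $\GG^3$, with coordinates $\Sigma_e$, and an affine space, whose coordinates are the coefficients $c_l$ with $l\ge2$. Let $\mathcal Z$ be the closed subscheme defined by \eqref{eqs}. Put $\chi=\bigoplus_f[n_f]\Sigma_f$. By the definition of $\nu_{ef}$,
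\begin{equation}\label{sum}
[m_e]\kappa_e=\chi\ominus\Sigma_e\ominus\Sigma_{e^*}.
\end{equation}
So the sum of $\iota_e(D_e)$ is $\Sigma_{e^*}\ominus\chi$, and $\mathcal Z$ lies in $\mathcal X=\{\chi=0\}$.

The greatest common divisor of the $n_f$ divides $2$, because each $n_f$ divides $|W|/2$ and $\sum n_f=2+|W|/2$ by Euler's formula. Hence $\chi$ is a smooth morphism to $\GG$, and $\mathcal X$ is smooth over $\ZZ[\frac12,\hbar]$. On $\mathcal X$, the map $(D_e)\mapsto(\iota_e(D_{e^*}))$ preserves all $\Sigma_e$, so it is an involution. Its fixed scheme is $\mathcal Z$. The fixed scheme of a finite group of invertible order acting on a smooth scheme is smooth \cite[\S3]{Ed}. Thus $\mathcal Z$ is smooth over $\ZZ[\frac12,\hbar]$. In particular, a function on $\mathcal Z$ is zero if it vanishes at all complex points with $\hbar\ne0$. Since flatness is a closed condition, it suffices to treat these points. Rescaling the $\alpha_{ij}$, we may take $\hbar=1$.

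We now deform the simple modules of a semisimple fiber, as in \cite[Section 4]{ER2}. Use the coordinate $a=1+z$ on $\GG=\CC^*$. Fix the numbers $t_e=1+\Sigma_e$, with $\prod t_f^{n_f}=1$. This fixes the maps $\iota_e(a)=\bigl((1+\kappa_e)a\bigr)^{-1}$. Equations \eqref{eqs} are now linear and homogeneous in the middle coefficients of the $p_e$, viewed as polynomials in $a$. They define a vector space $\mathcal Z_t$, and it is enough to prove flatness near its origin.

At the origin the relations are $a_e^{m_e}=(-1)^{m_e+1}t_e$. By \cite[Proposition 3.1]{ER2}, which rests on \cite{Bu}, the condition $\prod t_f^{n_f}=1$ makes this algebra $\A^0$ a twisted group algebra of $W_+$. So $\A^0$ is semisimple of dimension $|W|/2$, and Proposition \ref{phi} applies to it.

In $\Mat_2(\A^0)$, the involutions $\hat s_k$ of \eqref{shat} normalize $S$ and satisfy the braid relations up to units of $S$. Choose $Q\in S^\times\hat s_d$ with $Q\equiv T_d$ modulo $H'$. Conjugation by $Q$ takes $H_J$ to $H_{J'}$, and therefore coincides with $\phi$. Let $V$ be a simple $\A^0$-module, and let $\operatorname{mult}(e,\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $a_e$ on $V$. Applying Proposition \ref{phi} and \eqref{hat} to $V\oplus V$, we obtain
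$$
\operatorname{mult}(e,\lambda)=\operatorname{mult}(e^*,\iota_e\lambda).
$$

At a point of $\mathcal Z_t$ near the origin, each root $\lambda$ of $p_e$ is replaced by $\lambda\exp(\theta_{e,\lambda})$. Here $\theta$ is small, and $\theta_{e^*,\iota_e\lambda}=-\theta_{e,\lambda}$ by \eqref{eqs}. Let $a_e(\theta)$ be the operator on $V$ obtained from $a_e$ by changing its eigenvalues in this way. By the two symmetries, $\sum\operatorname{mult}(e,\lambda)\theta_{e,\lambda}=0$. So we have maps
$$
GL(V)^3\to SL(V),\qquad (h_e)\mapsto\prod_e h_ea_e(\theta)h_e^{-1},
$$
with the product taken in cyclic order. For $\theta=0$ this map is a submersion at $(1,1,1)$. Indeed, the orthogonal complement of the image of its differential, with respect to the trace form, is the common centralizer of the $a_e$, which consists of scalars.

By the implicit function theorem, for small $\theta$ the product equals $1$ for some $h_e$ close to $1$. So every $V$ deforms to a module over the nearby algebra $\A$. The resulting map $\A\to\bigoplus_V\operatorname{End}V$ is surjective for $\theta=0$, and hence for small $\theta$. Therefore $\dim\A\ge|W|/2$, and $\A$ is flat. This proves Theorem \ref{triangle}. \qed

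\begin{remark}
For $\hbar=1$, equations \eqref{eqs} are those listed in \cite[Section 4]{ER2}, where characteristic 2 is also allowed. There is one correction to the arXiv text. In its last two equations for $(2,3,3)$, the exponents of $\beta_3$ and $\gamma_3$ should be exchanged. As printed, they are not invariant under $b\mapsto\lambda b$, $c\mapsto\lambda^{-1}c$.
\end{remark}

\begin{remark}
Unlike Theorems \ref{main} and \ref{family}, Theorem \ref{triangle} fails in characteristic 2. Take type $(2,2,2)$, $\hbar=0$ and $p_e=z^2+z+c_e$, over a field of characteristic 2. Then \eqref{eqs} holds. But $x=\alpha_{01}$ and $y=\alpha_{12}$ satisfy $[x,y]=\sum c_e$, so $0=[x,[x,y]]=[x^2,y]=[x,y]$. Thus $\A=0$ if $\sum c_e\ne0$.
\end{remark}

\section{Additive and unipotent algebras}

Now $W$ is again an arbitrary Coxeter group. Let $h(z)=\sum_{x\in W}z^{\ell(x)}$, so that $\sum_{x\in X}z^{\ell(x)}=h(z)/(1+z)$.

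\subsection{The conjecture of Etingof and Rains}
Let $K=\CC$, $\hbar=0$ and $p_{ij}=\prod_k(z-\tau_{ijk})$. Then $\A$ is the algebra $\A_{\tau+}$ of \cite{ER2}, filtered by degree in the $\alpha_{ij}$. We regard $\tau$ as a tangent vector to $\mathbb T$ at $1$. Let $\mu_{ij}$ be the mean of the roots of $p_{ij}$, and put $p^\circ_{ij}(z)=p_{ij}(z+\mu_{ij})$.

\begin{theorem}\label{additive}
The following conditions are equivalent.

(i) The Hilbert series of $\operatorname{gr}\A_{\tau+}$ is $h(z)/(1+z)$.

(ii) The same holds for every finite parabolic subgroup of rank 3.

(iii) For every finite triangle $\{i,j,k\}$ one has $\mu_{ij}+\mu_{jk}+\mu_{ki}=0$, and $p^\circ_{e^*}(z)=(-1)^{m_e}p_e^\circ(-z)$ for each of its sides $e$.

(iv) The vector $\tau$ lies in the tangent cone to $\mathbb T_f$ at $1$.

\noindent Moreover, the additive flatness locus and this tangent cone agree as schemes over $\CC$.
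\end{theorem}

The equivalence of (i), (ii) and (iv) is the conjecture that closes \cite{ER2}. That paper proves (i) for $\tau=0$, and notes that the rank 3 case follows from the Riemann--Hilbert correspondence.

\begin{proof}
If the word $\bx$ ends in $i$ (take $i=0$ if it is empty), then $b_\bx\alpha_{jk}=b_\bx(\alpha_{ik}-\alpha_{ij})=b_{\bx k}-b_{\bx j}$. By Lemma \ref{bases}(i), the $n$-th term of the filtration is therefore spanned by the $b_x$ with $\ell(x)\le n$. So (i) is equivalent to flatness, and Theorem \ref{family} shows that (i) and (ii) are equivalent.

For a finite triangle, $\chi=\sum n_fm_f\mu_f=\frac12|W_\Delta|\sum\mu_f$. Equations \eqref{eqs} imply $\chi=0$. When $\chi=0$, formula \eqref{sum} gives $\iota_e(z)-\mu_{e^*}=-(z-\mu_e)$. Hence (iii) is a restatement of \eqref{eqs}, and Theorem \ref{triangle} shows that (ii) and (iii) are equivalent.

Finally, let the $\tau_{ijk}$ lie in the maximal ideal of a finite-dimensional local $\CC$-algebra. The exponential is an isomorphism between the formal groups of $\GG_a$ and $\GG_m$. It carries the divisor of $\prod(z-\tau_{ijk})$ to that of $\prod(a-e^{\tau_{ijk}})$. Equations \eqref{eqs} involve only the divisors and the group law, so they are preserved. By Theorems \ref{family} and \ref{triangle}, the exponential thus identifies the completion of the additive flatness locus at $0$ with the completion of $\mathbb T_f$ at $1$. The additive locus is invariant under scaling, so it is its own tangent cone. The differential of the exponential is the identity, and the remaining claims follow.
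\end{proof}

\subsection{The augmentation filtration}
Over a commutative ring $K$, let $A_{1+}$ and $\A_{0+}$ be the algebras with $p_{ij}=z^{m_{ij}}$ and with $\hbar=1$ and $\hbar=0$ respectively. Let $\mathfrak m\subset A_{1+}$ be the ideal generated by the elements $a_{ij}-1$.

\begin{corollary}
The $b_x$ with $\ell(x)\ge n$ are a basis of $\mathfrak m^n$, and $\bigoplus_n\mathfrak m^n/\mathfrak m^{n+1}\cong\A_{0+}$. In particular, if all finite $m_{ij}$ are powers of a prime $p$, then the augmentation ideal $\mathfrak m$ of $\mathbb F_p[W_+]$ satisfies
$$
\bigcap_n\mathfrak m^n=0,\qquad \sum_n\dim(\mathfrak m^n/\mathfrak m^{n+1})\,z^n=\frac{h(z)}{1+z}.
$$
\end{corollary}

\begin{proof}
Consider $\A$ over $\ZZ[\hbar]$ with $p_{ij}=z^{m_{ij}}$. Equations \eqref{eqs} hold for every finite triangle. So the spanning elements $b_x$ are independent over $\ZZ[\frac12,\hbar]$, and hence form a basis over $\ZZ[\hbar]$.

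This algebra is graded by $\deg\alpha_{ij}=1$ and $\deg\hbar=-1$. A product of $n$ generators is therefore an integral combination of the elements $\hbar^{\ell(x)-n}b_x$ with $\ell(x)\ge n$. Setting $\hbar=1$ gives the basis of $\mathfrak m^n$. Passing to the associated graded algebra keeps only the terms with $\ell(x)=n$, which has the same effect as setting $\hbar=0$.

For the last statement, $(a_{ij}-1)^{m_{ij}}=a_{ij}^{m_{ij}}-1$ over $\mathbb F_p$, so $A_{1+}=\mathbb F_p[W_+]$.
\end{proof}

\end{document}
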